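\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Analytic continuation of closed string amplitudes in every genus\\
and crossing symmetry at two loops.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Superstring loop amplitudes are written as integrals over moduli spaces of
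curves which converge only for purely imaginary Mandelstam variables. D'Hoker
and Phong continued the four-point amplitude of genus one to physical momenta.
We construct the continuation for any genus and any number of massless
particles. It applies to every integrand with logarithmic singularities along
the Deligne--Mumford boundary, and reaches all real momenta outside a closed set
of positive codimension. The boundary value is given by the $i\varepsilon$
prescription, whose existence we also prove for integrands with tachyon poles.
The proof uses minimal spanning trees to control the integrand at complex
Schwinger parameters, and deforms the contour on a blow-up of the space of these
parameters.

As an application, we show that the two-loop four-graviton amplitude of the type
II superstring is finite and real analytic at generic physical momenta, and that
its three channels are boundary values of one holomorphic function on a
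connected domain.
\end{abstract}

\tableofcontents

\section{Introduction.}

\paragraph{String amplitudes.}
Let $\Sigma$ be a compact Riemann surface of genus $g$ with $n\geq4$ distinct
marked points $x_1,\dots,x_n$. Let $\mathcal G$ be the Green function of a
conformal metric, normalized to have the singularity $-\log|x-x'|^2$. The
Mandelstam variables $s_{ij}=-\alpha'k_i\cdot k_j/2$ of $n$ massless particles
belong to the vector space
\[
K=\Big\{s\in\R^{n\times n}:\ s_{ij}=s_{ji},\ s_{ii}=0,\ \sum_js_{ij}=0\Big\}.
\]
For $s\in K_\C=K\otimes\C$, the sum
\[
h_s=\sum_{i<j}s_{ij}\,\mathcal G(x_i,x_j)
\]
does not depend on the metric, so it is a function on the moduli space
$\M_{g,n}$. Closed string amplitudes are formally integrals
\begin{equation}\label{e:formal}
\boxed{A(s)=\int_{\M_{g,n}}e^{h_s}\,\omega_s,}
\end{equation}
where $\omega_s$ is a density which is polynomial in $s$.

\paragraph{From imaginary to physical momenta.}
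For real $s\neq0$, the function $h_s$ is unbounded above and below. As a result,
the four-graviton superstring integrals of genus one and two converge absolutely
only on $iK$. This set has no interior in $K_\C$, so it is not clear that
\eqref{e:formal} is the restriction of any holomorphic function.

D'Hoker and Phong \cite{DP93,DP95} solved this problem for four points in genus
one. They split the integral into three parts, each governed by two of the three
invariants $s_1,s_2,s_3$, and continued each part separately. In genus two there
is a new difficulty. The surface can degenerate to the crossed double box, and
then $h_s$ behaves like $s_1a_1+s_2a_2+s_3a_3$ with three large positive
functions $a_j$. Since $s_1+s_2+s_3=0$, no value of $s$ damps all three terms.
D'Hoker, Green and Pioline record in \cite[\S2.1]{DGP1} that the continuation has
not been carried out in higher genus. The survey \cite{Snow} likewise reports a
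proof at one loop only.

\paragraph{The $i\varepsilon$ prescription.}
Berera \cite{Berera} and Witten \cite{Witten} proposed another definition. One
keeps $s$ real, and lets the length $t$ of each long tube of $\Sigma$ run along
$T+i\R_+$ with a damping factor that is removed at the end. For one tube this
amounts to the identity
\[
\int_T^{T+i\infty}e^{(s-m-\kappa)t}\,dt=\frac{e^{(s-m-\kappa)T}}{m+\kappa-s},
\qquad \Im\kappa<0,
\]
followed by $\kappa\to0$. The right hand side is also the continuation in
$\kappa$ of the integral over $[T,\infty)$, which converges for large
$\Re\kappa$. We shall use this second description, which needs no global choice
of complex cycle.

We prove that both definitions make sense in every genus and that they agree. In
genus two we also connect the different scattering channels.

\section{Main results.}

We first describe the integrands and their regularization. We then state two
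theorems for arbitrary genus, and their refinement for the two-loop superstring.

\subsection{Admissible integrands.}

Let a point of $\Mb_{g,n}$ correspond to a stable curve with dual graph $\Gamma$
and edge set $E$. A \emph{chart} at this point is a polydisc parametrizing the
universal deformation, with coordinates $(q,w)$ such that the node $e$ is
smoothed by the equation $xx'=q_e$. We write
\[
q_e=e^{-t_e/2+i\vartheta_e}.
\]
We denote by $Y=\Im\Omega$ the imaginary part of the period matrix, in a basis
whose $A$-cycles generate a lattice containing the vanishing cycles. If $g=0$ we
set $\det Y=1$.

\begin{defi}
A smooth density $\omega_s$ on the orbifold $\M_{g,n}$ is \emph{admissible of
order} $\mu\in\N$ if every point of $\Mb_{g,n}$ has a chart in which
\[
\omega_s=\prod_{e\in E}|q_e|^{-2\mu}\ \frac{\mathcal P(s,t;q,w)}{(\det Y)^k}\
dt\,d\vartheta\,|dw|^2 .
\]
Here $k\in\N$, and $\mathcal P$ is a polynomial in $(s,t)$ whose coefficients
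are $C^\infty$ on the whole polydisc.
\end{defi}

Order zero expresses the absence of tachyon poles. The graviton integrands of the
bosonic string are admissible of some positive order in every genus. Indeed, the
Polyakov measure is $(\det Y)^{-13}$ times the squared modulus of a meromorphic
form \cite{BK}. The vertex operators multiply it by derivatives of the functions
$h_s$ with respect to the marked points, and these have the required form by
Lemma \ref{l:period} below.

\subsection{Continuation in every genus.}

Fix a smooth function $\rho\geq1$ on $\M_{g,n}$ such that $\rho-\sum_et_e$
extends smoothly to each chart. It exists by a partition of unity. We set
\begin{equation}\label{e:reg}
\boxed{A(s,\kappa,z)=\int_{\M_{g,n}}e^{h_s-\kappa\rho}\,\rho^{-z}\,\omega_s.}
\end{equation}
The parameter $\kappa$ shifts all squared masses, and $z$ is an infrared
regulator in the spirit of Speer \cite{Speer}. The integral converges when
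$\Re\kappa$ is large in terms of $|s|$.

A subset of $K$ is \emph{thin} if it is closed and meets each ball in a
semialgebraic set of dimension less than $\dim K$. For $V\subset K_\C$ open, a
meromorphic function on $V\times\C$ is \emph{$z$-meromorphic on $V$} if it is
locally the quotient of a holomorphic function by a polynomial in $z$ with
rational roots. Its Laurent coefficients at $z=0$ are then holomorphic on $V$.

\begin{thm}[The $i\varepsilon$ prescription]\label{t:ieps}
There is a thin set $\Lambda\subset K$, depending only on $(g,n,\mu)$, such that
the following holds for every admissible $\omega$ of order $\mu$.
\begin{enumerate}
\item There is $z_0$ such that, for $p\in K$ and $\Re z>z_0$, the function
$\kappa\mapsto A(p,\kappa,z)$ continues holomorphically to $\Im\kappa<0$ and has
a limit $A^F(p,z)$ as $\kappa\to0$ in this half-plane.
\item The limit $A^F$ extends to a $z$-meromorphic function on a complex
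neighborhood of $K\setminus\Lambda$.
\end{enumerate}
\end{thm}

When $\mu=0$, the integral $A(s,z):=A(s,0,z)$ converges for $s\in iK$ and
$\Re z>z_0$.

\begin{thm}[Continuation to physical momenta]\label{t:cont}
Let $\mu=0$. There is a thin cone $\Lambda_0\subset\Lambda$, depending only on
$(g,n)$, with the following properties.
\begin{enumerate}
\item The function $A(s,z)$ extends from $i(K\setminus\Lambda_0)$ to a
$z$-meromorphic function on a neighborhood of
\[
\W=\{e^{i\alpha}p:\ p\in K\setminus\Lambda_0,\ 0<\alpha<\pi\}.
\]
\item It continues analytically through every $p_0\in K\setminus\Lambda$. More
precisely, for real $p$ near $p_0$ and small $\alpha>0$,
\[
\boxed{A(e^{i\alpha}p,z)=A^F(e^{i\alpha}p,z).}
\]
\item If \eqref{e:formal} converges absolutely on $iK$, then neither function has
a pole at $z=0$. Their values at $z=0$ are the analytic continuation of
\eqref{e:formal} and do not depend on $\rho$.
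\end{enumerate}
\end{thm}

\subsection{The two-loop superstring amplitude.}

Let $g=2$ and $n=4$. Put $s_1=s_{12}$, $s_2=s_{14}$, $s_3=s_{13}$, so that $K$ is
the plane $s_1+s_2+s_3=0$. Let $\varpi_1,\varpi_2$ be the normalized holomorphic
differentials, and set
\[
[ij]=\varpi_1(x_i)\varpi_2(x_j)-\varpi_2(x_i)\varpi_1(x_j),
\]
\[
3\mathcal Y_s=(s_2-s_3)[12][34]+(s_1-s_2)[13][42]+(s_3-s_1)[14][23].
\]
Up to a polynomial kinematic factor, the type II four-graviton amplitude is
\cite{DP05}, \cite[\S2]{DGP2}
\begin{equation}\label{e:two}
\boxed{A_2(s)=\int_{\M_2}\frac{|d^3\Omega|^2}{(\det Y)^5}
\int_{\Sigma^4}e^{h_s}\ \mathcal Y_s\wedge\overline{\mathcal Y_{\bar s}},
\qquad s\in iK.}
\end{equation}
It is symmetric in $s_1,s_2,s_3$. The physical region of the $j$-th channel is
the set of real points where $s_j$ is positive and the other two invariants are
negative.

\begin{thm}[Two loops and crossing]\label{t:two}
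There are a connected open cone $\U\subset K_\C$, invariant under permutations
of $s_1,s_2,s_3$, and a symmetric holomorphic function $A_2$ on $\U$, such that:
\begin{enumerate}
\item $\U$ contains $e^{i\alpha}p$ whenever $p\in K$, $p_1p_2p_3\neq0$ and
$0<\alpha<\pi$. For $\alpha=\pi/2$ the function $A_2$ equals \eqref{e:two}.
\item For $p$ outside a thin subset of $K$, the limit
$\lim_{\alpha\downarrow0}A_2(e^{i\alpha}p)$ exists, is real analytic in $p$, and
equals $A^F(p,0)$.
\end{enumerate}
In particular, the amplitudes in the three physical regions are analytic
continuations of one another on the mass shell.
\end{thm}

\paragraph{Related works.}
The closest earlier result is that of D'Hoker and Phong \cite{DP93,DP95} in genus
one. An extension to genus two is anticipated, without proof, in
\cite[\S2.2]{DGP2}. Witten's contour has been made explicit and evaluated at one
loop in \cite{EM,BEM}. At all orders, Sen \cite{Sen} argued that this contour
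agrees with the rules of string field theory. He works with complex energies off
the mass shell, and defines the amplitude as the limit at real energies. De
Lacroix, Erbin and Sen \cite{LES} obtained analyticity and crossing in string
field theory after removing the massless internal states. Our continuation stays
on the mass shell and keeps these states. For Feynman diagrams, crossing by
rotation of Schwinger parameters is due to Mizera \cite{Mizera} in the planar
case; see \cite{NP} for nonplanar diagrams.

Several of our tools are known. For real edge lengths, Amini, Bloch, Burgos Gil
and Fres\'an \cite{ABBF} proved that $h_s$ is a ratio of Symanzik polynomials up
to a bounded term. To extend this to complex lengths we use the minimal spanning
tree of a Hepp sector \cite{Hepp}, as Dang and Zhang \cite[\S5]{DZ} do for
products of heat kernels. Deformation along the gradient of the phase is standard
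for Feynman integrals, see \cite{Soper}. Here it is performed after a blow-up,
which makes the gain uniform near massless degenerations. The continuation in $z$
is Atiyah's argument \cite{Atiyah}.

\paragraph{Perspectives.}
The set $\Lambda$ comes from a resolution of singularities and may be larger than
the true singular set. In genus two we do not prove a double dispersion relation
like that of \cite{DP95}. In genus $g\geq3$ we do not construct a superstring
integrand on $\M_{g,n}$; our theorems apply to any admissible one. Finally, when
\eqref{e:formal} diverges on $iK$, a pole at $z=0$ may remain, and we do not study
its cancellation.

\section{Preliminaries.}

In this section we express $h_s$ near the boundary in terms of the dual graph, and
estimate the resulting graph function at complex edge lengths.

\subsection{Graph polynomials and periods.}

Let $\Gamma$ be a connected graph with $n$ legs, edge set $E$ and first Betti
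number $\ell$. For a spanning forest $F$ write $t^F=\prod_{e\notin F}t_e$. If $F$
has two components, put $s_F=\sum_{i<j}s_{ij}$, the sum being over the legs of one
component. The choice of the component does not matter. Define
\[
\psi_\Gamma(t)=\sum_{F\text{ spanning tree}}t^F,\qquad
\Phi^\Gamma_s(t)=\frac1{\psi_\Gamma(t)}
\sum_{F\text{ spanning 2-forest}}s_F\,t^F .
\]
The function $\Phi^\Gamma_s$ is linear in $s$ and homogeneous of degree one in
$t$. We regard $\Phi^\Gamma$ as a map with values in $K_\C^*$.

For distinct indices $a,b,c,d$, the \emph{cross-ratio matrix} is the element of
$K$ whose nonzero entries are $s_{ac}=s_{bd}=1$, $s_{ad}=s_{bc}=-1$ and their
transposes. These matrices span $K$. Orient the edges and choose an integral basis
of $H_1(\Gamma)$. Let $\xi_e\in\Z^\ell$ list the coefficients of $e$ in the basic
cycles. Let $\sigma,\sigma'\in\Z^E$ be paths from $b$ to $a$ and from $d$ to $c$,
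and set
\[
M=\sum_et_e\,\xi_e\xi_e^{\mathsf T},\qquad W=\sum_et_e\sigma_e\xi_e,\qquad
W'=\sum_et_e\sigma'_e\xi_e .
\]
For the cross-ratio matrix $s$, Kirchhoff's formulas \cite[\S2]{ABBF} read
\begin{equation}\label{e:kirchhoff}
\psi_\Gamma=\det M,\qquad
\Phi^\Gamma_s=\sum_et_e\sigma_e\sigma'_e-W^{\mathsf T}M^{-1}W'.
\end{equation}
The next lemma is the corresponding statement on the surface. It is classical
\cite{Fay,ABBF}, and we recall its proof in the appendix.

\begin{lemm}\label{l:period}
Let $s$ be a cross-ratio matrix. In a small chart with dual graph $\Gamma$ there is
a real matrix, with blocks of sizes $\ell$, $g-\ell$, $1$,
\[
\mathcal N=\begin{pmatrix}M&0&W'\\0&0&0\\
W^{\mathsf T}&0&\sum_et_e\sigma_e\sigma'_e\end{pmatrix}+\mathcal R(q,w),
\]
whose upper left $g\times g$ block is $4\pi Y$, and such that $h_s$ is the Schur
complement of this block. The matrix $\mathcal R$ is smooth on the closed
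polydisc, and its middle block $\mathcal R_{22}$ is invertible there.
\end{lemm}

\subsection{Spanning trees and complex lengths.}

All lengths will lie in one of the two convex sectors
\[
S_\pm=\{t\neq0:\ -\pi/8<\pm\arg t<5\pi/8\}.
\]

\begin{lemm}\label{l:tree}
For $t\in S_+^E\cup S_-^E$ the matrix $M$ is invertible, and
\[
\|M^{-1}\|\leq C/\min_e|t_e|,\qquad \|M^{-1}W\|+\|M^{-1}W'\|\leq C.
\]
On each of $S_\pm^E$ we have
\begin{equation}\label{e:lip}
|\Phi^\Gamma_s(t)-\Phi^\Gamma_s(t')|\leq C_1|s|\sum_e|t_e-t'_e| .
\end{equation}
Hence $\Phi^\Gamma$ extends continuously to the closures. For $H\subset E$, its
restriction to $\{t_e=0,\ e\in H\}$ is $\Phi^{\Gamma/H}$.
\end{lemm}

\begin{proof}
By conjugation we may take $t\in S_+^E$. Choose a spanning tree which minimizes
$\sum|t_e|$. If $f$ is an edge outside the tree, then every edge $e$ of its
fundamental cycle satisfies $|t_e|\leq|t_f|$, since otherwise we could exchange $e$
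and $f$; compare \cite[\S5.2]{DZ}. There are finitely many trees, so we may compute
in the basis of these fundamental cycles.

Let $J$ be the diagonal matrix with entries $|t_f|$. The property just stated shows
that $J^{-1}M$, $J^{-1}W$ and $J^{-1}W'$ are bounded. For $y\in\C^\ell$,
\[
\Re\big(e^{-i\pi/4}y^*My\big)\geq\cos(3\pi/8)\sum_e|t_e|\,|\xi_e\cdot y|^2
\geq\cos(3\pi/8)\,y^*Jy .
\]
Thus all singular values of $J^{-1/2}MJ^{-1/2}$ are at least $\cos(3\pi/8)$, and
$|\det(J^{-1}M)|$ is bounded below. By Cramer's rule $(J^{-1}M)^{-1}$ is bounded.
The first two estimates follow from $M^{-1}=(J^{-1}M)^{-1}J^{-1}$.

Differentiating \eqref{e:kirchhoff} gives
\[
\partial_{t_e}\Phi^\Gamma_s=(\sigma_e-\xi_e\cdot M^{-1}W)
(\sigma'_e-\xi_e\cdot M^{-1}W').
\]
This is bounded, which proves \eqref{e:lip} by convexity. It suffices to check the
last assertion for one edge $e$. If $e$ is not a loop, setting $t_e=0$ in the
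numerator and denominator of $\Phi^\Gamma$ gives those of $\Phi^{\Gamma/e}$. If $e$
is a loop, both are those of $\Gamma/e$ multiplied by $t_e$.
\end{proof}

We take the same constant $C_1$ for all stable graphs of type $(g,n)$.

\section{Reduction to model integrals.}

The coefficients of $\omega_s$ are only smooth in $q$, so we cannot make the
lengths complex directly. We therefore expand in $|q_e|$ to finite order. An edge
which carries a term of the Taylor polynomial is called \emph{light}, and its
length can be made complex. An edge which carries the remainder is called
\emph{heavy}, and its length stays real.

Put $\rho_0(t)=\sum_{e\in E}t_e$. For $R>0$ put
$N=N(R)=\lceil(C_1+1)R\rceil+1$.

\begin{prop}[Reduction]\label{p:red}
For every $R>0$, the integral \eqref{e:reg} is a finite sum of integrals
\begin{equation}\label{e:model}
I=\int_{[T,\infty)^E}\exp\Big(\Phi^\Gamma_s(t)-m\cdot t_L-N\sum_{e\in H}t_e
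-\kappa\rho_0\Big)\,t^\nu\rho_0^{-z}\,
f\big(s,\kappa,z,B(t),(e^{-t_e/2})_{e\in H}\big)\,dt
\end{equation}
and of entire functions of $(s,\kappa,z)$. In each term:
\begin{itemize}
\item $\Gamma$ is a stable graph of type $(g,n)$, with edge set
$E=L\sqcup H\neq\emptyset$, and $T\geq6$;
\item $m\in(\frac12\Z\cap[-\mu,N))^L$, and $\nu\in\N^E$ is bounded independently
of $R$;
\item $B$ is a rational map which sends
$\{t\in S_+^E\cup S_-^E:\ \min_e|t_e|>T/2\}$ into a compact subset of an open
polydisc $\mathcal B$;
\item $f$ is smooth on $K_\C\times\C^2\times\mathcal B\times[0,1]^H$, and
holomorphic in $(s,\kappa,z,B)$.
\end{itemize}
All terms converge absolutely if $\Re\kappa>\mu+C_1|s|$. When $\mu=0$ they also
converge if $s\in iK$, $\kappa=0$ and $\Re z$ is large.
\end{prop}

\begin{proof}
Fix a chart with $E\neq\emptyset$, and a basis of $K$ made of cross-ratio matrices.
Let $B(t)$ list $1/\rho_0$, the entries of $M^{-1}$, and the entries of
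$y=M^{-1}W$ and $y'=M^{-1}W'$ for each basis element.

In the matrix $\mathcal N$, subtract from the last row the combination of the first
$\ell$ rows with coefficients $y$. Do the same for the columns with $y'$. These
operations preserve $4\pi Y$ and its Schur complement. They turn the first summand
of $\mathcal N$ into $\operatorname{diag}(M,0,\Phi^\Gamma_s)$, and $\mathcal R$ into
a matrix which is polynomial in $(y,y')$ and smooth in $(q,w)$. Next,
\[
Q:=\begin{pmatrix}M^{-1}&0\\0&1\end{pmatrix}4\pi Y=
\begin{pmatrix}1+M^{-1}\mathcal R_{11}&M^{-1}\mathcal R_{12}\\
\mathcal R_{21}&\mathcal R_{22}\end{pmatrix}
\]
is uniformly invertible when $M^{-1}$ is small, and
$(4\pi Y)^{-1}=Q^{-1}\operatorname{diag}(M^{-1},1)$. It follows that
\[
h_s-\Phi^\Gamma_s(t),\qquad(\det Y)^{-k},\qquad e^{-\kappa(\rho-\rho_0)},\qquad
(\rho/\rho_0)^{-z}
\]
are smooth functions of $(s,\kappa,z,B,q,w)$, holomorphic in $(s,\kappa,z,B)$. Here
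$B$ ranges over a polydisc $\mathcal B$ which is small in the directions $1/\rho_0$
and $M^{-1}$, and as large as we wish in the directions $y,y'$. By Lemma
\ref{l:tree}, the condition on $B(t)$ holds if $T$ is large enough.

The set $\{t_e>T\text{ for all }e\}$ is a neighborhood of the center of the chart.
Cover the compact orbifold $\Mb_{g,n}$ by finitely many such sets and by interior
charts, and take a smooth partition of unity. Interior charts contribute entire
functions. In the other charts we write $q_e=r_ee^{i\vartheta_e}$ and integrate over
$\vartheta$ and $w$. This leaves a finite sum of integrals of
\[
e^{\Phi^\Gamma_s(t)+(\mu-\kappa)\rho_0}\,t^\nu\rho_0^{-z}\,
f_0(s,\kappa,z,B(t),r),\qquad r_e=e^{-t_e/2},
\]
with $f_0$ smooth in $r\in[0,1]^E$. Apply Taylor's formula successively in each
$r_e$, with integral remainder of order $2(N+\mu)$. This gives \eqref{e:model},
where $H$ is the set of edges for which the remainder is taken. The convergence
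statements follow from $|\Phi_s^\Gamma|\leq C_1|s|\rho_0$ on positive lengths, and
from $\Re\Phi_s^\Gamma=0$ there when $s\in iK$.
\end{proof}

From now on $|s|<R$ and $|\kappa|<R$. For a model integral we put $G=\Gamma/H$,
which is a stable graph with edge set $L$, and
\[
\Psi_{s,\kappa}(v)=\Phi^G_s(v)-m\cdot v-\kappa\sum_{e\in L}v_e,\qquad
\Psi_s=\Psi_{s,0},\qquad X(v)=\big(\Phi^G(v),\,m\cdot v\big).
\]
Thus $\Psi_s$ is the pairing of the covector $(s,-1)$ with $X$.

Suppose that $t_e=T+v_e$ for $e\in L$, with $v\in\overline S_\pm^{\,L}$, and that
$t_e\geq T$ is real for $e\in H$. Then $t\in S_\pm^E$, $|t_e|>T/2$, and
$|\rho_0|\geq\cos(3\pi/8)\sum|t_e|\geq1$. By Lemma \ref{l:tree},
\begin{equation}\label{e:compare}
|\Phi^\Gamma_s(t)-\Phi^G_s(v)|\leq C_1|s|\Big(|L|T+\sum_{e\in H}t_e\Big).
\end{equation}
By the choice of $N$, the exponent $\mathcal E$ in \eqref{e:model} therefore
satisfies
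\begin{equation}\label{e:exponent}
\boxed{\Re\mathcal E\leq C+\Re\Psi_{s,\kappa}(v)-\sum_{e\in H}t_e .}
\end{equation}
In particular, the terms with $L=\emptyset$ are holomorphic for $|s|,|\kappa|<R$ and
all $z$. We assume $L\neq\emptyset$ below.

\section{Desingularization and deformation of contours.}

By \eqref{e:exponent}, we need contours on which $\Re\Psi_s\leq0$ for an open set of
complex $s$. We first show what such contours give, and then construct them.

\subsection{Contours on a resolved simplex.}

We use Hironaka's theorem \cite{Hironaka} in the following form. Given finitely many
nonzero ideal sheaves on a smooth projective variety over $\R$, there is a birational
morphism onto it from a smooth projective variety $\X$ over $\R$, with three
properties. It is an isomorphism outside the zero sets of the ideals. The preimage
$D$ of these sets is a divisor with simple normal crossings. The pull-back of each
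ideal is locally generated by a monomial in the equations of the branches of $D$.

Apply this to the projective space with coordinates $(u_e)_{e\in L}$, and to a list
of ideals which includes $(\psi_G\prod_eu_e)$. Cut $\X(\R)$ along $D(\R)$, and keep
the components that lie over the simplex $\{u_e\geq0,\ \sum u_e=1\}$. We obtain a
compact manifold with corners $P$, which we call a \emph{resolved simplex}, and a
map $u$ from $P$ to the simplex. This map identifies the interior of $P$ with a dense
open semialgebraic set, and orients $P$. It extends holomorphically to a neighborhood
of the image of $P$ in $\X(\C)$. Each $u_e$, as well as $\psi_G(u)$, is locally a
monomial times a unit.

\begin{defi}
A \emph{contour} is a $C^2$ map $\gamma$ from $P$ to
$\overline S_+^{\,L}\setminus0$ or to $\overline S_-^{\,L}\setminus0$, which is
semialgebraic in the interior. We denote by $I_\gamma$ the integral \eqref{e:model}
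with the light lengths integrated over
\[
t_e=T+r\gamma_e(y),\qquad r\geq0,\ y\in P.
\]
The contour is \emph{tame} at $(s,\kappa)$ if $\Re\Psi_{s,\kappa}\circ\gamma\leq0$.
It is \emph{strictly tame} at $s$ if
\[
\Re\Psi_s\circ\gamma\leq-c\,|X\circ\gamma|\quad\text{for some }c>0 .
\]
A \emph{homotopy} is a $C^2$ family of contours $(\gamma_\tau)_{0\leq\tau\leq1}$ in
one of the two sectors, such that $(\tau,r,y)\mapsto r\gamma_\tau(y)$ pulls
$\bigwedge_edv_e$ back to zero on $[0,1]\times\R_+\times\partial P$.
\end{defi}

When $\kappa$ is not mentioned, it is zero. The original integral is $I_u$. The
integrals $I_{e^{i\theta}u}$ do not depend on the choice of $P$.

The boundary condition holds for any family of the form
\begin{equation}\label{e:family}
\gamma_\tau(y)=\lambda_\tau(y)\,u(\phi_\tau(y)),
\end{equation}
where $\lambda_\tau$ is scalar and $\phi_\tau:P\to\X(\C)$ sends each face into the
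corresponding branch of $D(\C)$. Indeed, on a face the map then factors through the
product of $\C$ with this branch. That product has complex dimension $|L|-1$, so
holomorphic $|L|$-forms vanish on it.

Fix $z_0$ larger than $|\nu|+|E|$ for all model integrals. It can be chosen
independently of $R$.

\begin{lemm}\label{l:stokes}
Let $\Re z>z_0$. If $\gamma$ is tame at $(s,\kappa)$, then $I_\gamma$ converges
absolutely. Its value is constant along a homotopy of tame contours.
\end{lemm}

\begin{proof}
By \eqref{e:exponent} and homogeneity, the integrand is
\begin{equation}\label{e:dom}
O\Big((1+r)^{|\nu|-\Re z}\exp\Big(-\sum_{e\in H}t_e\Big)\Big),
\end{equation}
and the Jacobian is $O(r^{|L|-1})$. This gives convergence. For fixed heavy lengths,
the integrand is a holomorphic form of top degree in the light lengths, hence closed.
Apply Stokes' formula on $[0,1]\times[0,r_1]\times P$. The faces $r=0$ and
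$\partial P$ contribute nothing. The face $r=r_1$ contributes
$O(r_1^{|\nu|+|L|-\Re z})$, which tends to zero.
\end{proof}

The continuation in $z$ rests on the next lemma, proved in the appendix.

\begin{lemm}\label{l:atiyah}
Let $\mathcal Q\subset\R^d$ be open and semialgebraic. Let
$\Xi:\mathcal Q\to\R^k$, $\mathcal J:\mathcal Q\to\C$ and
$\varrho:\mathcal Q\to[1,\infty)$ be semialgebraic, with $\mathcal J\varrho^{-z}$
integrable for large $\Re z$. Let $F_{s,z}$ be a Schwartz function on $\R^k$ which
depends holomorphically on $(s,z)\in V\times\C$. Then
$\int_{\mathcal Q}F_{s,z}(\Xi)\,\mathcal J\varrho^{-z}\,dx$ extends to a
$z$-meromorphic function on $V$.
\end{lemm}

\begin{prop}\label{p:strict}
If $\gamma$ is strictly tame at $s_0$, then it is strictly tame on a neighborhood $V$
of $s_0$ in $K_\C$, and $I_\gamma|_{\kappa=0}$ extends to a $z$-meromorphic function
on $V$.
\end{prop}

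\begin{proof}
The first claim follows from $|\Psi_s-\Psi_{s_0}|\leq|s-s_0|\,|X|$. On the domain of
integration, consider the semialgebraic map
\[
\Xi=\big(\Phi^\Gamma(t),\ m\cdot t_L,\ t_H,\ B(t),\ \rho_0/|\rho_0|\big).
\]
Its last two components stay in compact subsets of $\mathcal B$ and of
$\C\setminus(-\infty,0]$. The exponent $\mathcal E$ is a linear function of $\Xi$. By
\eqref{e:compare}, \eqref{e:exponent} and strict tameness,
\[
\Re\mathcal E\leq C-c|\Xi|
\]
on the image of $\Xi$, uniformly for $s\in V$. With a larger $C$, the same holds on a
small uniform neighborhood of this image. Choose a cutoff supported in this
neighborhood, equal to one on the image, with all derivatives bounded. Its product
with $e^{\mathcal E}f\,(\rho_0/|\rho_0|)^{-z}$ is a Schwartz function of $\Xi$,
holomorphic in $(s,z)$. Apply Lemma \ref{l:atiyah}, with $\varrho=|\rho_0|$ and with
$\mathcal J$ equal to $t^\nu$ times the Jacobian.
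\end{proof}

\subsection{Construction of the deformation.}

On the simplex, $X$ may vanish to high order, and its derivatives may be singular at
the boundary. A gradient deformation there need not produce an imaginary part
comparable to $|X|$. After a blow-up it does, for generic momenta.

\begin{thm}[Deformation]\label{t:deform}
For each pair $(G,m)$ there are a resolved simplex $P$ and a thin semialgebraic set
$\mathcal C_{G,m}\subset K$, which is a cone if $m=0$, with the following property.
For $p_0\notin\mathcal C_{G,m}$ there is a $C^2$ family of contours
$\gamma_\varepsilon$, $0\leq\varepsilon\leq\varepsilon_0$, of the form
\eqref{e:family}, such that
\begin{equation}\label{e:gain}
(\gamma_\varepsilon)_e=u_e\,(1+O(\varepsilon)),\qquad
\Im\Psi_p\circ\gamma_\varepsilon\geq c\,\varepsilon\,|X\circ\gamma_\varepsilon|
\end{equation}
uniformly on $P$ and for all real $p$ near $p_0$.
\end{thm}

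\begin{proof}
If $X\equiv0$, take $\mathcal C_{G,m}=\emptyset$ and $\gamma_\varepsilon=u$.
Otherwise, add to our list the ideal generated by the components of $\psi_GX$. In
local algebraic coordinates $y$ adapted to $D$, we then have
\begin{equation}\label{e:mono}
X(u(y))=y^\delta\,U(y),
\end{equation}
where $y^\delta$ is a monomial in the equations of $D$, and $U$ is analytic, real on
real points, and nowhere zero. The exponents are nonnegative because $X$ is bounded
on the simplex.

\emph{Elementary deformations.}
Cover $\X(\R)$ by finitely many such complex coordinate polydiscs. In each, choose a
real, compactly supported, semialgebraic $C^2$ function $\chi$, so that these
functions have no common zero on $\X(\R)$. To each polydisc and each coordinate $y_k$
we attach a map of $\X(\C)$, depending on a small $\zeta\in\C$, which changes only
$y_k$. It is
\[
y_k\mapsto(1+\zeta\chi(y))\,y_k\quad\text{if $\{y_k=0\}$ is a branch of $D$},\qquad
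y_k\mapsto y_k+\zeta\chi(y)\quad\text{otherwise}.
\]
Number these maps from $1$ to $d'$. Let $V_j$ be the corresponding vector field,
$\chi y_k\partial_k$ or $\chi\partial_k$. At every real point, the $V_j$ span the
tangent space of the stratum of $(\X,D)$ through that point.

Let $\phi(y,\zeta_1,\dots,\zeta_{d'})$ be the composite of these maps. It multiplies
any local equation of a branch of $D$ by a $C^2$ function equal to one at $\zeta=0$.
By \eqref{e:mono}, $X(u(\phi(y,\zeta)))$ is therefore $y^\delta$ times a $C^2$
function of $(y,\zeta)$. Put
\[
c_0=\frac{X\circ u}{|X\circ u|},\qquad
c_j=\frac{V_j(X\circ u)}{|X\circ u|}\quad(1\leq j\leq d').
\]
The monomial $y^\delta$ has constant sign on each orthant. So the $c_j$ extend to
$C^2$ maps $P\to K^*\times\R$, semialgebraic in the interior. Taylor's formula and the
homogeneity of $X$ give
\begin{equation}\label{e:taylor}
X\big((1+\zeta_0)\,u(\phi(y,\zeta))\big)=X(u(y))+|X(u(y))|
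\Big(\sum_{j=0}^{d'}\zeta_jc_j(y)+O(|\zeta_0|^2+|\zeta|^2)\Big),
\end{equation}
uniformly on $P$.

\emph{The exceptional set.}
Call $\hat p\in K\times\R$ \emph{critical} if there is $y\in P$ with
$\hat p\cdot c_j(y)=0$ for all $j$. The critical covectors form a closed
semialgebraic cone. Let $\hat p$ be critical at $y$, and let $Z$ be the real stratum
through $y$, in a chart where \eqref{e:mono} holds. The equation for $j=0$ says that
$\hat p\cdot U(y)=0$. The other equations then say that $\hat p\cdot dU$ vanishes on
$T_yZ$.

Since $U\neq0$, the set $\{(y',\hat p')\in Z\times(K\times\R):\hat p'\cdot U(y')=0\}$
is a manifold. At $(y,\hat p)$, the differential of its projection to $K\times\R$ has
image in the hyperplane $U(y)^\perp$. So $\hat p$ is a critical value of this
projection. By Sard's theorem the critical cone has measure zero. Hence its slice
\[
\mathcal C_{G,m}=\{p\in K:\ (p,-1)\text{ is critical}\}
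\]
has measure zero in $K$, and is thin. If $m=0$, the last component of $\hat p$ plays
no role, so this slice is a cone.

\emph{The contour.}
Put $b_j(p,y)=(p,-1)\cdot c_j(y)$, and let $p_0\notin\mathcal C_{G,m}$. By
compactness, $\sum_jb_j(p_0,y)b_j(p,y)\geq c'>0$ for $y\in P$ and $p$ near $p_0$.
Define
\[
\gamma_\varepsilon(y)=(1+\zeta_0)\,u(\phi(y,\zeta)),\qquad
\zeta_j=i\varepsilon\,b_j(p_0,y)\quad(0\leq j\leq d').
\]
The first assertion in \eqref{e:gain} holds because $u_e$ is a monomial times a unit.
By \eqref{e:taylor}, $|X\circ\gamma_\varepsilon|=(1+O(\varepsilon))|X\circ u|$ and
\[
\Im\Psi_p\circ\gamma_\varepsilon\geq\big(c'\varepsilon-O(\varepsilon^2)\big)\,|X\circ u| .
\]
This proves the second assertion.
\end{proof}

\section{Analytic continuation in every genus.}

We now prove Theorems \ref{t:ieps} and \ref{t:cont}. Let $\Lambda_0$ be the union of
$\{0\}$ and of the cones $\mathcal C_{G,0}$, over all stable graphs $G$ of type
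$(g,n)$. For $p\in K$ put
\[
R(p)=\lceil\mu+(C_1+1)|p|\rceil+2 .
\]
Let $\Lambda$ be the closure of the union of $\Lambda_0$ with the set of those $p$
which lie in some $\mathcal C_{G,m}$ with $m\in(\frac12\Z\cap[-\mu,N(R(p))))^L$. On a
bounded set only finitely many pairs $(G,m)$ occur. Hence $\Lambda$ is thin, and it
depends only on $(g,n,\mu)$.

\subsection{Proof of Theorem \ref{t:ieps}.}

Let $p\in K$, take $R>\mu+(C_1+1)|p|$, and consider a model integral. Suppose first
that $\Re\kappa>\mu+C_1|p|$ and $\Im\kappa<0$. Then
$x=\Re\kappa+m\cdot u-\Phi^G_p(u)$ is positive on the simplex. For
$0\leq\theta\leq\pi/2$ we get
\[
\Re\Psi_{p,\kappa}(e^{i\theta}u)=-x\cos\theta+\Im\kappa\,\sin\theta\leq0 .
\]
By Lemma \ref{l:stokes}, $I=I_{iu}$. In the latter integral each light length runs
along Witten's contour $T+i\R_+$.

For every $\kappa$ we have $\Re\Psi_{p,\kappa}(iu)=\Im\kappa$. By \eqref{e:dom},
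$I_{iu}$ is holomorphic in the half-disc $\{|\kappa|<R,\ \Im\kappa<0\}$ and continuous
up to its diameter. The sums obtained for different $R$ agree with
$A(p,\kappa,z)$ on an open set, hence with each other. This proves the first
assertion, with
\[
A^F(p,z)=\sum I_{iu}\big|_{s=p,\ \kappa=0}.
\]
Here and below, such sums include the holomorphic terms with no light edge.

Now let $p_0\notin\Lambda$, take $R=R(p_0)$, and let $\gamma_\varepsilon$ be given by
Theorem \ref{t:deform}. We have $\Re\Psi_p(iv)=-\Im\Psi_p(v)$. So for real $p$ near
$p_0$, the contours $i\gamma_\varepsilon$ form a tame homotopy starting at $iu$, and
they are strictly tame for $\varepsilon>0$. Thus $I_{iu}=I_{i\gamma_\varepsilon}$ at
these $p$. By Proposition \ref{p:strict}, $\sum I_{i\gamma_\varepsilon}$ is a
$z$-meromorphic extension of $A^F$ near $p_0$. These local extensions are determined
by their values on $K$, so they glue. \qed

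\subsection{Proof of Theorem \ref{t:cont}.}

Now $\mu=0$ and $\kappa=0$, so that all $m_e\geq0$. For $s=e^{i\alpha}p$ with
$p\in K\setminus0$ and $0<\alpha<\pi$, put $\theta=\pi/2-\alpha$. Then
\begin{equation}\label{e:ray}
\Psi_s(e^{i\theta}v)=i\,\Phi^G_p(v)-e^{i\theta}\,m\cdot v .
\end{equation}
So $e^{i\theta}u$ is tame at $s$. For $\Re z>z_0$ we define
\[
A^{\rm ray}(s,z)=\sum I_{e^{i\theta}u}.
\]
At $\alpha=\pi/2$ this is $A(s,z)$.

\emph{First assertion.}
Let $s_0=e^{i\alpha_0}p_0\in\W$ and $\theta_0=\pi/2-\alpha_0$. Apply Theorem
\ref{t:deform} to the pair $(G,0)$. Choose $\varepsilon>0$ so small that the nonzero
coordinates of $e^{i\theta}\gamma_{\varepsilon'}$ have their arguments in a compact
subset of $(-\pi/2,\pi/2)$, for $\varepsilon'\leq\varepsilon$ and $\theta$ near
$\theta_0$. By \eqref{e:gain} and \eqref{e:ray},
\[
\Re\Psi_{e^{i\alpha}p}(e^{i\theta}\gamma_{\varepsilon'})\leq
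-c\,\varepsilon'\,|\Phi^G(\gamma_{\varepsilon'})|-c\,|m\cdot\gamma_{\varepsilon'}|
\]
for $(p,\alpha)$ near $(p_0,\alpha_0)$. In particular
$e^{i\theta_0}\gamma_\varepsilon$ is strictly tame at $s_0$. By Proposition
\ref{p:strict} its integral is $z$-meromorphic near $s_0$.

For $s=e^{i\alpha}p$ near $s_0$, rotate this contour to
$e^{i\theta}\gamma_\varepsilon$. It remains tame, by strictness and homogeneity. Then
decrease $\varepsilon$ to zero. It remains tame by the last display. By Lemma
\ref{l:stokes}, we have extended $A^{\rm ray}$ to a neighborhood of $s_0$.

The set $\W$ is an embedded submanifold of $K_\C$. Through each of its points it
contains an open piece of a real form $e^{i\alpha}K$ of $K_\C$. So the germs of these
extensions are unique, and they glue on a neighborhood of $\W$. The result does not
depend on $R$, since it is real analytic in $\alpha$ and is prescribed at
$\alpha=\pi/2$.

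\emph{Second assertion.}
Let $p_0\notin\Lambda$ and $R=R(p_0)$. Take $\gamma_\varepsilon$ for the pair $(G,m)$,
so that $A^F=\sum I_{i\gamma_\varepsilon}$ near $p_0$. Let $s=e^{i\alpha}p$, with $p$
near $p_0$ and $\alpha>0$ small. By strictness we may rotate $i\gamma_\varepsilon$ to
$ie^{-i\alpha}\gamma_\varepsilon$ through contours which are tame at $s$. For
$0\leq\varepsilon'\leq\varepsilon$,
\[
\Psi_s(ie^{-i\alpha}\gamma_{\varepsilon'})=i\,\Psi_p(\gamma_{\varepsilon'})
-2\sin(\alpha/2)\,e^{-i\alpha/2}\,m\cdot\gamma_{\varepsilon'} .
\]
Both terms have nonpositive real part, by \eqref{e:gain} and because $m_e\geq0$. So we
may decrease $\varepsilon'$ to zero, and $A^F(s,z)=A^{\rm ray}(s,z)$. The equality
extends to all $z$ by meromorphic continuation.

\emph{Third assertion.}
If $\omega_s$ is integrable and $s\in iK$, then the integral $A(s,z)$ is holomorphic
for $\Re z>0$. It tends to \eqref{e:formal} as $z\downarrow0$, by dominated
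convergence. So the polar Laurent coefficients at $z=0$ vanish on
$i(K\setminus\Lambda_0)$, and the constant coefficient is $A(s)$ there. These
coefficients are holomorphic in $s$. The claim follows by continuation along the arcs
$\alpha\mapsto e^{i\alpha}p$, and then from the second assertion. \qed

\section{Crossing symmetry at two loops.}

For four legs and at most two loops, the abstract deformation can be replaced by
explicit phase rotations. The useful rotations form a convex set, which gives a
single-valued function on a larger domain.

\subsection{Separating the channels.}

Let $G$ have four legs. Denote by $\F_1,\F_2,\F_3$ the sets of spanning 2-forests which
split the legs as $12|34$, $14|23$ and $13|24$. All other forests have $s_F=0$, so
\[
\psi_G\,\Phi^G_s=\sum_{j=1}^3s_j\sum_{F\in\F_j}u^F .
\]
For $\beta\in\R^L$ write $\beta(F)=\sum_{e\notin F}\beta_e$.

\begin{lemm}\label{l:sep}
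Suppose that $G$ has at most two loops. For each $j$ there is $\beta^j\in\R^L$ such that
$\beta^j(F)>0$ on $\F_j$, and $\beta^j(F)<0$ on the other two classes.
\end{lemm}

\begin{proof}
All 2-forests omit the same number of edges, and we may add a constant to all $\beta_e$.
So it suffices to find $\beta$ whose values on $\F_j$ lie strictly above, or strictly
below, its values on the other classes. This is trivial if $\F_j$ is empty, or if the
other two classes are. It is also clear if $\F_j$ consists of one forest: take the
indicator of the edges which this forest omits. We may assume that at least two classes
are nonempty.

By splitting vertices, write $G$ as the contraction of a forest in a graph $G'$ whose
valences, legs included, are at most three. Each 2-forest of $G$ gives one of $G'$, of
the same class and with the same omitted edges. So we may replace $G$ by $G'$.

No bridge has two legs on each side, since then only one class would be nonempty. As the
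valences are at most three, it follows that $G$ is not a tree, and that each pendant tree
carries at most one leg. The forests under consideration contain all edges of the pendant
trees, so we contract them. What remains is a circle, a dumbbell or a theta graph, with
the legs at four distinct bivalent vertices. Our forests omit at most one edge of any path
whose interior vertices are bivalent and carry no leg. We may therefore treat such a path
as a single edge.

Along the bar of a dumbbell, the number of legs on one side changes by steps of one and is
never two. So one of the two circles carries at least three legs. This leaves three cases.
We relabel the legs as needed, and call $o,o'$ the branch points of the theta graph.

\emph{(a) The legs $1,2,3$ are consecutive on an arc without branch points.}
This covers the circle, the dumbbell, and the theta graph with at least three legs on one
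arc. The only neighbors of vertex $2$ are $1$ and $3$, so $\F_3$ is empty. The edge $[1,2]$
belongs to every forest of $\F_1$ and to no forest of $\F_2$. Its indicator separates the
two classes.

\emph{(b) The arcs are $(o,1,2,o')$, $(o,4,3,o')$ and $(o,o')$.}
A path from $1$ to $3$ avoiding $2$ and $4$ passes through both $o$ and $o'$. So $\F_3$ is
empty. The class $\F_2$ consists of the single forest $(1,o,4)\cup(2,o',3)$.

\emph{(c) The arcs are $(o,1,2,o')$, $(o,3,o')$ and $(o,4,o')$.}
A forest which separates $1$ from $2$ must join $1$ to $o$ and $2$ to $o'$. So each of
$\F_2$ and $\F_3$ consists of one forest, and both omit $[1,2]$. A forest of $\F_1$ joins
$3$ to $4$ through $o$ or $o'$, so it contains $[1,2]$. The indicator of this edge separates
$\F_1$ from the other classes.
\end{proof}

\subsection{A convex family of contours.}

Consider a model integral with $g=2$, $n=4$ and $\mu=0$. Let $P$ be the resolved simplex for
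the single ideal $(\psi_G\prod_eu_e)$. Since $\psi_G>0$ on the open simplex, $u$ maps
$\partial P$ to the boundary of the simplex. Put $|\beta|=\sum_e|\beta_e|$ and
\[
\Pi=\{(\theta,\beta):\ |\beta|<\pi/16,\ |\theta|+2|\beta|<\pi/2\}.
\]
For $(\theta,\beta)\in\Pi$, write $e^{i\beta}u=(e^{i\beta_e}u_e)_e$ and define
\[
\gamma_{\theta,\beta}=e^{i\theta}\,
\frac{\psi_G(e^{i\beta}u)}{|\psi_G(e^{i\beta}u)|}\ e^{i\beta}u .
\]
For a spanning tree $F$, the ratio $u^F/\psi_G(u)$ is bounded and is locally a Laurent
monomial times a unit. So it is analytic on $P$. Hence the quotient in the definition of
$\gamma_{\theta,\beta}$ is smooth on $P$, and its argument is at most $|\beta|$ in absolute
value. Thus $\gamma_{\theta,\beta}$ is a contour, and its nonzero coordinates have arguments
within $2|\beta|$ of $\theta$.

On each face of $P$, one coordinate vanishes identically for all $(\theta,\beta)$. So segments
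in $\Pi$ give homotopies, after subdivision at $\theta=0$. The scalar factor cancels the phase
of the denominator of $\Phi^G$, and we find
\begin{equation}\label{e:phases}
\Psi_s(\gamma_{\theta,\beta})=\frac1{|\psi_G(e^{i\beta}u)|}\sum_{j=1}^3\sum_{F\in\F_j}
s_j\,e^{i(\theta+\beta(F))}\,u^F-m\cdot\gamma_{\theta,\beta}.
\end{equation}
Suppose that no $s_j$ lies in $[0,\infty)$. Put $a_j=\arg(-s_j)\in(-\pi,\pi)$ and
\[
\Pi(s)=\{(\theta,\beta)\in\Pi:\ |a_j+\theta+\beta(F)|<\pi/2
\text{ for all $j$ and all }F\in\F_j\}.
\]
This set is convex. By \eqref{e:phases}, its elements give contours which are strictly tame at
$s$. By Lemma \ref{l:stokes}, they all give the same integral. By Proposition \ref{p:strict},
this common value is $z$-meromorphic on the open set $\{|s|<R,\ \Pi(s)\neq\emptyset\}$.

For $0<\eta<\pi/2$ and $\delta>0$, consider the open cone
\[
\U_{\eta,\delta}=\{s\in K_\C:\ s_1s_2s_3\neq0,\ \max_j|a_j|<\pi-\eta,\
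\max_ja_j-\min_ja_j<\pi+\delta\}.
\]

\begin{lemm}\label{l:domain}
For each $\eta$ there is $\delta(\eta)>0$ such that $\Pi(s)\neq\emptyset$ on
$\U_{\eta,\delta(\eta)}$, for all stable graphs $G$ of type $(2,4)$. The union
$\U=\bigcup_\eta\U_{\eta,\delta(\eta)}$ is connected, and it contains
\[
\W_2=\{e^{i\alpha}p:\ p\in K,\ p_1p_2p_3\neq0,\ 0<\alpha<\pi\}.
\]
\end{lemm}

\begin{proof}
Order the indices so that $a_1\leq a_2\leq a_3$. Since $s_1+s_2+s_3=0$, we have
$a_3-a_1\geq\pi$. Take $\theta=-(a_1+a_3)/2$. Then $|\theta|<\pi/2-\eta$, and
\[
\pi/2\leq a_3+\theta=-(a_1+\theta)<(\pi+\delta)/2 .
\]
If $a_2+\theta\geq0$, take $\beta=\varepsilon\beta^1$. This increases the phases of the first
class and decreases those of the other two. If $a_2+\theta<0$, take
$\beta=-\varepsilon\beta^3$. Choosing first $\varepsilon$ small in terms of $\eta$, and then
$\delta$ small in terms of $\varepsilon$, we get $(\theta,\beta)\in\Pi(s)$. There are finitely
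many graphs, so one $\delta$ works for all.

On $\W_2$ each $a_j$ equals $\alpha$ or $\alpha-\pi$. Hence $\W_2\subset\U$. Conversely, a point
of $\U$ whose three coordinates lie on a real line through $0$ belongs to $\W_2$. For any other
point of $\U$, the coordinates do not lie in a closed half-plane. So
$a_1<a_2<a_1+\pi<a_3$. Along the segment from $s$ to $(s_1,s_1,-2s_1)\in\W_2$, the angle $a_1$ is
constant, $a_2$ decreases to $a_1$, and $a_3$ decreases to $a_1+\pi$. This segment stays in $\U$.

It remains to join the six components of $\W_2$, which correspond to the signs of
$(p_1,p_2,p_3)$. Consider the path
\[
s=(i-\tau/2,\ \tau,\ -i-\tau/2),\qquad \tau=\varepsilon e^{i\varphi},\quad
\pi/2\leq\varphi\leq3\pi/2 .
\]
On it $a_1=-\pi/2+O(\varepsilon)$, $|a_2|\leq\pi/2$ and $a_3=\pi/2+O(\varepsilon)$. For small
$\varepsilon$ it lies in $\U$, and it joins the signs $(+,+,-)$ to the signs $(+,-,-)$. Its images
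under permutations join all six components.
\end{proof}

\subsection{Proof of Theorem \ref{t:two}.}

We first check that the density in \eqref{e:two} is admissible of order zero. In a chart of
$\Mb_{2,4}$, each $d\Omega_{jk}$ is a logarithmic one-form, by the proof of Lemma \ref{l:period}.
The $\varpi_j$ are holomorphic sections of the Hodge bundle, which is pulled back from $\Mb_2$. A
local section of this bundle on $\Mb_2$ is a section of the relative dualizing sheaf of the
universal curve $\Mb_{2,1}$. It lifts locally to a logarithmic one-form on $\Mb_{2,1}$, and the
ambiguity of the lift disappears in the product with $d^3\Omega$. The forgetful maps
$\Mb_{2,4}\to\Mb_{2,1}$ pull logarithmic forms back to logarithmic forms. Therefore
\[
d^3\Omega\wedge\mathcal Y_s=f_s(q,w)\bigwedge_e\frac{dq_e}{q_e}\wedge dw,
\]
with $f_s$ holomorphic on the polydisc and linear in $s$. This proves admissibility, with $k=5$.

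The density is also integrable. By Riemann's bilinear relations, $\int_{\Sigma^2}|[12]|^2$ is a
constant multiple of $\det Y$. Hence
$\int_{\Sigma^4}|\mathcal Y_s\wedge\overline{\mathcal Y_{\bar s}}|\leq C|s|^2(\det Y)^2$, and the
Siegel volume $\int_{\M_2}|d^3\Omega|^2(\det Y)^{-3}$ is finite.

For each $R$, summing the model integrals over the contours of the previous subsection gives a
$z$-meromorphic function on $\U\cap\{|s|<R\}$. We claim that it equals $A^{\rm ray}$ on $\W_2$. Let
$s=e^{i\alpha}p\in\W_2$ and $\theta=\pi/2-\alpha$. Then $a_j+\theta$ equals $-\pi/2$ if $p_j>0$, and
$\pi/2$ if $p_j<0$. One coordinate $p_j$ has the sign opposite to that of the other two. For this
$j$, the pair $(\theta,\varepsilon\operatorname{sgn}(p_j)\beta^j)$ belongs to $\Pi(s)$ for all small
$\varepsilon>0$. Letting $\varepsilon$ decrease to zero gives a tame homotopy to $e^{i\theta}u$. This
proves the claim.

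In particular our function equals $A(s,z)$ on $\U\cap iK$. Since $\U$ is a connected cone, the sets
$\U\cap\{|s|<R\}$ are connected. So the functions for different $R$ agree, and define a
$z$-meromorphic function on $\U$. By integrability, its polar coefficients at $z=0$ vanish on
$\U\cap iK$, hence on $\U$. Let $A_2$ be its value at $z=0$. It is holomorphic on $\U$ and equals
\eqref{e:two} on $\U\cap iK$. It is symmetric by the identity theorem. This proves the first
assertion.

Since $A_2$ comes from $A^{\rm ray}$ on $\W_2$, the second assertion follows from Theorem
\ref{t:cont}, with the thin set $\Lambda\cup\{p_1p_2p_3=0\}$. \qed

\section{Appendix: two classical arguments.}

\subsection{Proof of Lemma \ref{l:period}.}

Choose a spanning tree of $\Gamma$. Use its fundamental cycles as the basis of $H_1(\Gamma)$, and take
the paths $\sigma,\sigma'$ in the tree. Let $A_1,\dots,A_\ell$ be the vanishing cycles of the edges
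outside the tree. Let $B_1,\dots,B_\ell$ follow the fundamental cycles. Complete them to a symplectic
basis by cycles on the components of the normalization. Let $B_{g+1}$ be a path from $x_d$ to $x_c$
which follows $\sigma'$.

The sections of the dualizing sheaf with at most simple poles at $x_a,x_b$ form a holomorphic vector
bundle of rank $g+1$ over the polydisc. The $A$-periods and the residue at $x_a$ trivialize it near the
center. Indeed, if they all vanish on the stable curve, then the residue theorem on the tree shows that
all residues vanish. The section is then holomorphic on each component, with zero $A$-periods, and so it
is zero. We obtain holomorphic sections $\eta_j=2\pi i\varpi_j$ for $j\leq g$, and a section
$\eta_{g+1}$ with zero $A$-periods and residues $1,-1$ at $x_a,x_b$. Define
\[
\mathcal N_{jk}=-2\Re\int_{B_k}\eta_j,\qquad 1\leq j,k\leq g+1 .
\]
The upper left $g\times g$ block is $4\pi Y$. Up to a constant,
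$\mathcal G(x,x_a)-\mathcal G(x,x_b)=-2\Re\int^x\eta$, where $\eta=\eta_{g+1}-\sum_{j\leq g}y_j\eta_j$ has
purely imaginary periods. This condition means that the $y_j$ are real, and that
$\sum_jy_j\mathcal N_{jk}=\mathcal N_{g+1,k}$ for $k\leq g$. Hence $h_s=-2\Re\int_{B_{g+1}}\eta$ is the
Schur complement.

Near the node $e$, write $\eta_j=\sum_{k,l\geq0}F_{kl}\,x^kx'^l\,dx/x$ with $xx'=q_e$. Integrate across
the neck, from a fixed value of $x$ to a fixed value of $x'$. The terms with $k\neq l$ give a holomorphic
function of $(q,w)$. The terms with $k=l$ give $\log q_e$, up to an additive constant, multiplied by the
period of $\eta_j/2\pi i$ on the vanishing cycle. By the residue theorem, this period is the $j$-th entry
of $(\xi_e,0,\sigma_e)$. The signed number of times $B_k$ crosses the neck is the $k$-th entry of
$(\xi_e,0,\sigma'_e)$. Outside the necks the integrals are holomorphic in $(q,w)$.

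Since $-2\Re\log q_e=t_e$, this gives the formula for $\mathcal N$. At the center, $\mathcal R_{22}$ is
$4\pi$ times the imaginary part of the period matrix of the normalization. So it is invertible on a small
closed polydisc. \qed

\subsection{Proof of Lemma \ref{l:atiyah}.}

A Schwartz function extends smoothly to the sphere $\R^k\cup\{\infty\}\subset\R^{k+1}$, and from there to
$\R^{k+1}$. After composing $\Xi$ with the inverse stereographic projection, we may thus assume that $\Xi$
is bounded and that $F_{s,z}$ is smooth. We may also assume that $\mathcal J$ is real.

The graph of $(\Xi,\mathcal J,\varrho)$ is semialgebraic of dimension $d$. Up to a set of smaller
dimension, it is a finite disjoint union of pieces, each open in the real points of an irreducible variety
of dimension $d$. Discard the pieces on which $\mathcal J$ vanishes identically. For each remaining piece,
Hironaka's theorems \cite{Hironaka} give a smooth projective birational model on which all coordinate
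functions are morphisms to $\mathbb P^1$. We can also arrange that one divisor with simple normal crossings
contains the exceptional locus, the boundary of the piece, and the zeros and poles of $\mathcal J$,
$\varrho$ and $dx$.

Up to a null set, the piece is then a union of components of the complement of this divisor in the real
points. The map $\Xi$ is analytic near its closure, because it is bounded. By a partition of unity, the
integral becomes a finite sum of terms
\[
\int_{\R_+^d}\varphi_{s,z}(y)\prod_{j=1}^dy_j^{k_j+l_jz}\,dy,\qquad k_j,l_j\in\Z .
\]
Here $\varphi_{s,z}$ is smooth, has fixed compact support, and is holomorphic in $(s,z)$. We have
$l_j\geq0$ because $\varrho\geq1$. When $l_j=0$, integrability gives $k_j\geq0$. Integrating by parts
repeatedly in the variables with $l_j>0$ continues each term to any right half-plane in $z$. The only
denominators are products of factors $k_j+l_jz+i'$ with positive integers $i'$. They have rational roots
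and do not depend on $s$. \qed

\end{document}
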